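# Log-concavity for asymmetric exclusion with arbitrary rates and initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the height functions of the stochastic six-vertex model and of the asymmetric simple exclusion process have log-concave tails. The initial state may be any product measure, the rates may depend on space and time as long as the asymmetry is fixed, and reservoirs with arbitrary rates are allowed. No exact formula is used. The proof exhibits a class of Lorentzian functionals preserved by the asymmetric dynamics, a counterpart of the Borcea–Brändén–Liggett theorem on symmetric exclusion.

**Contents**

- Introduction
- 1\. Exclusion circuits
- 2\. An algebra of configurations
- 3\. $q$-Lorentzian functionals
- 4\. Gates
- 5\. Boundary operations
- 6\. The six-vertex model and ASEP
- 7\. Lorentzian polynomials and local limits
- References

## Introduction

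The three diagrams below show three rules by which a particle and a hole on neighboring sites can trade places.

$$
\bullet\,\circ\ \underset{p}{\overset{p}{\rightleftarrows}}\ \circ\,\bullet
\qquad\qquad
\bullet\,\circ\ \overset{p}{\longrightarrow}\ \circ\,\bullet
\qquad\qquad
\bullet\,\circ\ \underset{qp}{\overset{p}{\rightleftarrows}}\ \circ\,\bullet
$$

The first rule gives *symmetric* exclusion. Borcea, Brändén and Liggett [BBL] proved that it preserves the strong Rayleigh property, whatever the rates of the individual bonds. Consequently, if one starts from a product measure, the number of particles in a finite set is a sum of independent Bernoulli variables, and its law is log-concave.

The second rule is *totally asymmetric* and is tied to last passage percolation. Baslingker, Krishnapur and Madiman [BKM] proved log-concavity for exactly solvable last passage models through their connection with discrete log-gases.

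The third rule, with $0\le q\le 1$, contains the other two. It defines the asymmetric simple exclusion process (ASEP) and the stochastic six-vertex model [GS], [BCG]. Here much less is known. Asymmetric exclusion does not preserve the strong Rayleigh property, see [BBL] and [W, §7]. Das, Liao and Mucciconi [DLM1] obtained log-concavity for a related growth model after an independent random shift, by a method that does not extend to the six-vertex model. For the homogeneous six-vertex model with step boundary data, they proved in [DLM2] that the height $h$ at $(M,N)$, with $M,N\ge8$, satisfies

$$
\mathbb P(h\ge k_1)\,\mathbb P(h\ge k_2)\le N^2C^{(MN)^{4/5}}\,\mathbb P\Bigl(h\ge \tfrac{k_1+k_2}2-4(MN)^{2/5}\Bigr)^2 ,
$$

and they asked whether the prefactor and the shift can be removed.

We show that exact log-concavity of these tails follows from the local rule alone. It needs neither step data, nor homogeneous weights, nor integrability.

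Fix $q\in[0,1]$. We call a monotone sequence $F(k)\ge0$ *log-concave* if $F(k)^2\ge F(k-1)F(k+1)$ for all $k\in\mathbb Z$.

The stochastic six-vertex model consists of up-right paths on the vertices $(M,N)\in\mathbb Z_{\ge1}^2$, with no two paths sharing an edge. A path that enters $(M,N)$ alone from the left goes straight with probability $p_{M,N}$. A path that enters alone from below goes straight with probability $qp_{M,N}$. For $M,N\ge0$, let $h(M,N)$ be the height of the face northeast of $(M,N)$. Here $h(0,0)=0$, and the height increases by one whenever we cross a path moving up or left.

**Theorem A.** *Let the numbers $p_{M,N}\in[0,1]$ be arbitrary. Let the incoming edges on both axes be occupied independently, with arbitrary probabilities. Then for any $M_1\le\dots\le M_L$, $N_1\ge\dots\ge N_L$ and $g_1,\dots,g_L\in\mathbb Z$, the sequence*

$$
k\mapsto \mathbb P\bigl(h(M_s,N_s)\ge g_s+k\ \text{ for } s=1,\dots,L\bigr)
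$$

*is log-concave.*

All deterministic boundary conditions are included. The question of [DLM2] is the special case of one face, constant weights and step data.

Next, consider ASEP on $\mathbb Z$, on a half-line or on a segment. Particles cross the bond $y$ at rate $\omega_y(t)$ to the right and $q\omega_y(t)$ to the left. Each end of the lattice may carry a reservoir, which injects and removes particles at arbitrary rates. All rates are uniformly bounded and continuous in $t$.

The height $h_t(y)$ is defined on bonds, including those leading to the reservoirs. It drops by one across each particle from left to right, and $h_t(y)-h_0(y)$ is the net number of rightward jumps across $y$. We set $h_0(y_*)=0$ at a bond $y_*$ of our choice, so that $h_t(y_*)$ is the integrated current through $y_*$.

**Theorem B.** *Start ASEP from any product measure. Then for any $t\ge0$, any bonds $y_1,\dots,y_L$ and any integers $g_1,\dots,g_L$, the sequence*

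$$
k\mapsto\mathbb P\bigl(h_t(y_s)\ge g_s+k\ \text{ for } s=1,\dots,L\bigr)
$$

*is log-concave.*

This covers, for example, flat and Bernoulli initial data, a slow bond, every realization of bounded bond disorder, and open ASEP with all five parameters free. The theorem cannot be extended to the mass function or to the opposite tail, see Example 6.1.

Both theorems come from a multivariate statement. In the asymmetric case the invariant property belongs to observables, viewed as functions of the *initial* configuration. The Lorentzian polynomials of Brändén and Huh [BH] then take over the role that stable polynomials play in [BBL]. For $d$-element subsets $S,T$ of $\{1,\dots,n\}$, write $S\succeq T$ if $|S\cap(y,n]|\ge|T\cap(y,n]|$ for all $y$.

**Theorem C.** *Let $\eta_t$ be ASEP on $\{1,\dots,n\}$ with $d$ particles and no reservoirs. For every $T$ and $t$, the polynomial*

$$
\sum_{|S|=d}\mathbb P(\eta_t\succeq T\mid\eta_0=S)\prod_{x\in S}w_x
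$$

*is Lorentzian.*

We record two consequences.

**Corollary 1.** *In the setting of Theorem C, let the particles start on the $d$ rightmost sites. Then the law of $\eta_t$ has a Lorentzian generating polynomial. In particular, the number of particles in any set of sites has an ultra log-concave law.*

The second consequence says that, for these models, every limit theorem with a continuous limit law is automatically a local limit theorem. It applies for instance to one-point limits such as those obtained in [ACH].

**Corollary 2.** *Let each $X_N$ be a value of the height function in a model from Theorem A or B. Suppose that $\tau_N\to\infty$ and that $(X_N-\mu_N)/\tau_N$ converges in law to a variable $X$ without atoms. Then $X$ has a density $\varphi$, and*

$$
\tau_N\,\mathbb P\bigl(X_N=\lfloor\mu_N+\tau_Ns\rfloor\bigr)\longrightarrow\varphi(s)\qquad\text{in }L^1(\mathbb R).
$$

*The convergence also holds at each $s$ where $\mathbb P(X\ge s)$ is positive and differentiable.*

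The proof treats the shift $k$ as part of the configuration. We put a store of particles at each end of the lattice, and moving one particle from the left store to the right store raises all heights by one. Configurations then form a basis of a commutative algebra (§2), in which a particle added at an occupied site is pushed to a vacancy on its left. An observable becomes a linear functional on this algebra. We show that the dynamics preserves the property that certain quadratic forms attached to the functional have only one positive eigenvalue (§§3–5). On the plane spanned by the two stores, this property is log-concavity in $k$.

Two questions remain outside the reach of the method. We do not treat ASEP on a ring, and we do not treat joint events involving interior bonds at different times.

## 1. Exclusion circuits

A *row* of length $n\ge0$ has sites $1,\dots,n$ and faces $0,\dots,n$, with site $x$ lying between faces $x-1$ and $x$. Its state is an integer vector $(h_0,\dots,h_n)$ with $h_{x-1}-h_x\in\{0,1\}$. Site $x$ is occupied when this difference equals 1. We allow four kinds of operations, and we relabel the sites after each one if necessary.

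* **Gate** at $(x,x+1)$ with parameter $p\in[0,1]$. The pair $\bullet\circ$ becomes $\circ\bullet$ with probability $p$, and $\circ\bullet$ becomes $\bullet\circ$ with probability $qp$. Only $h_x$ changes.
* **Insertion** at either end with parameter $\rho\in[0,1]$. A new site and a new outer face are attached, and the site is occupied with probability $\rho$. The old heights do not change.
* **Deletion** at either end. The outermost site and its outer face are removed.
* **Reading** at either end. The height of the outermost face is recorded.

A *circuit* is a fixed finite sequence of operations, performed with independent randomness. Its readings are denoted by $H_1,\dots,H_L$.

**Theorem 1.1.** *Start a circuit from the row of length $0$ with $h_0=0$. Let $f_1,\dots,f_L:\mathbb Z\to[0,\infty)$ be nondecreasing and log-concave. Then the sequence*

$$
F(k)=\mathbb E\prod_{s=1}^Lf_s(H_s-k)
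$$

*is log-concave.*

**Comments.** 1. The indicator of $[g,\infty)$ is an allowed choice of $f_s$.

2\. By alternating readings and deletions at the right end, a circuit can read every face of its final row.

3\. It is enough to treat strictly positive $f_s$. The case $f_s\equiv0$ is trivial. If $f_s$ vanishes exactly on $(-\infty,g)$, put $f_s(g-i)=\varepsilon^if_s(g)$ for $i\ge1$. For small $\varepsilon>0$ the new function is still nondecreasing and log-concave, and we let $\varepsilon\to0$.

The proof is completed in §5. It uses the following description of a circuit by tokens.

A *token state* is a triple $(i,S,j)$. It has $i\ge0$ tokens in the left store, one token on each site of $S\subset\{1,\dots,n\}$, and $j\ge0$ tokens in the right store. Gates act on $S$. An insertion creates one token, which goes to the new site with probability $\rho$ and to the adjacent store otherwise. A deletion sends the token on the deleted site, if there is one, to the adjacent store. Thus the total number $d=i+|S|+j$ of tokens is deterministic at each step.

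Let $\nu$ be the number of right insertions made so far. Then the numbers

$$
h_y=j+|S\cap(y,n]|-\nu\tag{1.1}
$$

evolve exactly as the heights in the circuit. In particular,

$$
h_n=j-\nu,\qquad h_0=d-\nu-i.\tag{1.2}
$$

## 2. An algebra of configurations

Take commuting variables $\ell,r,z_1,\dots,z_n$ of degree one, which we call *generators*. Define linear forms

$$
c_1=\ell,\qquad c_{x+1}=qc_x+(1-q)z_x\quad(1\le x\le n),
$$

$$
\delta_x=z_x-c_x\quad(1\le x\le n),\qquad\delta_{n+1}=r-c_{n+1}.
$$

Let $A_n$ be the quotient of $\mathbb R[\ell,r,z_1,\dots,z_n]$ by the relations

$$
z_x^2=c_xz_x,\quad\text{that is,}\quad z_x\delta_x=0\qquad(1\le x\le n).\tag{2.1}
$$

We write $A_n^d$ for its component of degree $d$.

Since $c_n\in A_{n-1}$, we have $A_n=A_{n-1}\oplus A_{n-1}z_n$. Hence the *reduced monomials*

$$
\ell^ir^jz_S,\qquad z_S=\prod_{x\in S}z_x,
$$

form a basis of $A_n$. We identify them with the token states $(i,S,j)$. Let $A_n^+$ be the cone of their nonnegative linear combinations. The elements of $A_n^+$ of degree one are called *nonnegative linear forms*.

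**Lemma 2.1.** *Let $m=\ell^ir^jz_S$ and $1\le y\le n+1$. Let $x_1>\dots>x_s$ be the sites smaller than $y$ that are not in $S$. Then, with $0^0=1$,*

$$
mc_y=m\Bigl(q^s\ell+(1-q)\sum_{t=1}^sq^{t-1}z_{x_t}\Bigr).\tag{2.2}
$$

*Proof.* We use induction on $y$, the case $y=1$ being trivial. If $y\in S$, then $mz_y=mc_y$, and so $mc_{y+1}=mc_y$. If $y\notin S$, the definition of $c_{y+1}$ gives the formula for $y+1$. ∎

For a reduced monomial $m$, let $E_m\subset A_n^1$ be the span of the generators $g$ for which $mg$ is reduced. If $y\in S$, then $mz_y=mc_y$ is given by (2.2). Hence there is a linear map $\pi_m:A_n^1\to E_m$ that preserves nonnegativity and satisfies

$$
mv=m\,\pi_m(v)\qquad\text{for all }v\in A_n^1.\tag{2.3}
$$

The coefficients in (2.2) add up to one. Therefore every product of generators is a convex combination of reduced monomials, and $A_n^+$ is closed under multiplication.

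**Remark 2.2.** In words, a token added at an occupied site moves left and stops at each vacancy with probability $1-q$. If it passes all vacancies, it falls into the left store. A related rule, with displacement in both directions, underlies the $q$-Klyachko algebra of Nadeau and Tewari [NT]. Relations of the form (2.1) are also satisfied by the observables in Schütz's duality for ASEP [S]. We use no results from these papers.

## 3. $q$-Lorentzian functionals

A real quadratic form is called *hyperbolic* if it has at most one positive eigenvalue. Equivalently, it is not positive definite on any plane. Limits of hyperbolic forms are hyperbolic. We also use two immediate consequences of the definition.

* If $Q$ is hyperbolic and $Q(u)>0$, then $Q(u,v)^2\ge Q(u)Q(v)$ for all $v$.
* If $Q$ is hyperbolic, $\psi$ is linear and $Q'\le Q\circ\psi$, then $Q'$ is hyperbolic.

Let $d\ge2$. For a linear functional $V:A_n^d\to\mathbb R$ and $u\in A_n^{d-2}$, put

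$$
Q_u(v)=V(uv^2),\qquad v\in A_n^1.
$$

**Definition 3.1.** The functional $V$ is *$q$-Lorentzian* if the following three conditions hold.

* **(P)** $V(m)>0$ for every reduced monomial $m$ of degree $d$.
* **(M)** $V(m\delta_y)\ge0$ for every reduced monomial $m$ of degree $d-1$ and every $1\le y\le n+1$.
* **(H)** $Q_m$ is hyperbolic for every reduced monomial $m$ of degree $d-2$.

By linearity, (M) extends to all $m\in A_n^+$ of degree $d-1$. By (2.3), it suffices to check (H) on the subspace $E_m$.

We need to extend (H) to products of nonnegative linear forms. The tool is the local-to-global principle of [BH] and [ALOV]. For completeness we prove it, using the Bochner argument of Shenfeld and van Handel [SvH].

**Lemma 3.2.** *Let $W$ be a symmetric $(e+2)$-linear form on $\mathbb R^N$ that is positive on all tuples of basis vectors. Suppose that $W(u_1,\dots,u_e,\cdot,\cdot)$ is hyperbolic whenever all $u_t$ are basis vectors. Then it is hyperbolic whenever all $u_t$ have nonnegative coordinates.*

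*Proof.* We can replace basis vectors by nonzero nonnegative vectors one argument at a time, so it suffices to treat $e=1$. By continuity, we may assume that the vector $u$ in the first argument has positive coordinates $u_i$.

Let $\mathbf e_i$ be the basis vectors, and set

$$
\beta_i=W(\mathbf e_i,u,u),\qquad (Kv)_i=\frac{u_i}{\beta_i}W(\mathbf e_i,u,v),\qquad\langle v,w\rangle=\sum_i\frac{\beta_i}{u_i}v_iw_i.
$$

Then $\langle w,Kv\rangle=W(u,v,w)$, so $K$ is self-adjoint. Its entries are positive and $Ku=u$. By the Perron–Frobenius theorem, 1 is its largest eigenvalue and is simple.

Each form $W(\mathbf e_i,\cdot,\cdot)$ is hyperbolic, so

$$
\langle Kv,Kv\rangle=\sum_i\frac{u_i}{\beta_i}W(\mathbf e_i,u,v)^2\ge\sum_iu_iW(\mathbf e_i,v,v)=\langle v,Kv\rangle.
$$

Thus every eigenvalue $\theta$ of $K$ satisfies $\theta^2\ge\theta$. All eigenvalues other than 1 are therefore nonpositive. ∎

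The next argument is the reduction to squarefree monomials that Brändén and Leake [BL] use for hereditary polynomials.

**Proposition 3.3.** *If $V$ satisfies (P) and (H), then $Q_u$ is hyperbolic for every product $u$ of $d-2$ nonnegative linear forms.*

*Proof.* We show by induction on $e$ that $Q_{mu_1\cdots u_e}$ is hyperbolic whenever $m$ is reduced of degree $d-2-e$ and $u_1,\dots,u_e$ are nonnegative linear forms. The case $e=0$ is (H), and the case $e=d-2$ is the proposition.

For $e\ge1$, consider the form

$$
W(v_1,\dots,v_{e+2})=V(mv_1\cdots v_{e+2})
$$

on $E_m$, with the generators as a basis. It is positive on tuples of basis vectors, by (P) and the end of §2. If $g_1,\dots,g_e$ are basis vectors, then $mg_1$ is reduced, so $W(g_1,\dots,g_e,\cdot,\cdot)$ is hyperbolic by the induction hypothesis. Hence Lemma 3.2 applies to $W$. Finally, (2.3) gives

$$
Q_{mu_1\cdots u_e}(v)=W(\pi_mu_1,\dots,\pi_mu_e,\pi_mv,\pi_mv),
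$$

which is hyperbolic in $v$. ∎

## 4. Gates

Fix a gate at $(x,x+1)$ with parameter $p$, and write

$$
a=z_x,\qquad b=z_{x+1},\qquad c=c_x,\qquad\sigma=b+qa.
$$

The relations (2.1) at these two sites are $a^2=ca$ and $b^2=(1-q)ab+qcb$.

Let $R:A_n\to A_n$ be the linear map that sends a token state to its average after the gate. For a reduced monomial $m_0$ containing neither $a$ nor $b$,

$$
R(m_0)=m_0,\qquad R(m_0a)=m_0a',\qquad R(m_0b)=m_0b',\qquad R(m_0ab)=m_0ab,
$$

where

$$
a'=(1-p)a+pb,\qquad b'=qp\,a+(1-qp)b.
$$

Let $B\subset A_n$ be the subalgebra generated by $\sigma$ and all generators other than $a$ and $b$. Since $c_{x+2}=q^2c+(1-q)\sigma$, it contains $c_y$ for every $y\ne x+1$.

**Lemma 4.1.** *The map $R$ commutes with multiplication by every element of $B$.*

*Proof.* The subalgebra $A_{x+1}$ is a free $A_{x-1}$-module with basis $1,a,b,ab$, and $R$ acts on it $A_{x-1}$-linearly. The relations give

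$$
\sigma a=ab+qca,\qquad\sigma b=ab+qcb,\qquad\sigma ab=(1+q)c\,ab.\tag{4.1}
$$

Also $R\sigma=\sigma$, and $a',b'$ are convex combinations of $a$ and $b$. It follows that $R(\sigma u)=\sigma Ru$ for $u=1,a,b,ab$, and hence for all $u\in A_{x+1}$.

Now adjoin $z_{x+2},\dots,z_n$ one at a time. For $y\ge x+2$ and $u,u'\in A_{y-1}$, we have

$$
R(u+u'z_y)=Ru+(Ru')z_y,\qquad z_y(u+u'z_y)=(u+c_yu')z_y.
$$

The first identity shows that the multiplications which commuted with $R$ on $A_{y-1}$ still do so on $A_y$. Multiplication by $c_y$ is one of them. The second identity then shows that multiplication by $z_y$ commutes with $R$ as well. ∎

**Proposition 4.2.** *If $V$ is $q$-Lorentzian, then so is $V'=V\circ R$.*

*Proof.* Property (P) is clear.

To prove (M), first let $y\ne x,x+1$. Then $\delta_y\in B$, so $R(m\delta_y)=(Rm)\delta_y$ with $Rm\in A_n^+$. For the other two values of $y$, write

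$$
\delta=\delta_x=a-c,\qquad\delta'=\delta_{x+1}=b-(1-q)a-qc.
$$

We have

$$
a\delta=b\delta'=0,\qquad a\delta'=ab-ca,\qquad b\delta=ab-cb,\qquad b-a=\delta'-q\delta.
$$

These identities give

$$
\begin{aligned}
R\delta&=(1-qp)\delta+p\delta',&\qquad R(b\delta)&=(1-qp)\,b\delta+qp\,a\delta',\\
R\delta'&=qp\,\delta+(1-p)\delta',&\qquad R(a\delta')&=p\,b\delta+(1-p)\,a\delta'.
\end{aligned}
$$

All the coefficients are nonnegative. Multiplying by $m_0\in B$ and using (M) for $V$, we obtain (M) for $V'$.

To prove (H), write $v\in A_n^1$ as $v=w+\alpha a$, where $\alpha\in\mathbb R$ and $w$ is a linear combination of the generators of $B$. Both $w$ and $\alpha$ depend linearly on $v$. Let $Q'_m(v)=V'(mv^2)$. There are four cases, according to which of $a,b$ occur in $m$.

*Case $m=m_0$.* Since $v^2=w^2+2\alpha wa+\alpha^2ca$, Lemma 4.1 gives

$$
R(v^2)=(w+\alpha a')^2-\alpha^2a'(a'-c).
$$

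Now $a'-c=R\delta$, so

$$
a'(a'-c)=\bigl((1-p)a+pb\bigr)\bigl((1-qp)\delta+p\delta'\bigr)=p(1-p)\,a\delta'+p(1-qp)\,b\delta.
$$

By (M), we have $V\bigl(m_0a'(a'-c)\bigr)\ge0$. Hence $Q'_m(v)\le Q_{m_0}(w+\alpha a')$.

*Case $m=m_0a$.* Here $av=a(w+\alpha c)$, and $w+\alpha c\in B$. Hence $Q'_m(v)=Q_{m_0a'}(w+\alpha c)$.

*Case $m=m_0b$.* By (4.1), $ba=b(\sigma-qc)$, and $\sigma-qc\in B$. Hence $Q'_m(v)=Q_{m_0b'}\bigl(w+\alpha(\sigma-qc)\bigr)$.

*Case $m=m_0ab$.* The element $mv^2=m_0ab(w+\alpha c)^2$ is fixed by $R$. Hence $Q'_m=Q_m$.

In each case $Q'_m$ is hyperbolic, by Proposition 3.3. ∎

## 5. Boundary operations

In this section $V$ is a function of the token state after an operation, and $V'$ is its conditional expectation given the state before the operation. As in §4, $Q'_m(v)=V'(mv^2)$.

**Proposition 5.1.** *For an insertion or a deletion at either end, if $V$ is $q$-Lorentzian and $V'$ has degree at least $2$, then $V'$ is $q$-Lorentzian.*

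*Proof.* Property (P) is clear in all four cases.

*Right insertion.* Here $V'(u)=V(\lambda u)$ for $u\in A_n\subset A_{n+1}$, where $\lambda=\rho z_{n+1}+(1-\rho)r$. Property (H) follows from Proposition 3.3. The forms $\delta_1,\dots,\delta_n$ are the same in the two algebras. The remaining case of (M) follows from

$$
r-c_{n+1}=(r-c_{n+2})+(1-q)(z_{n+1}-c_{n+1}).
$$

*Right deletion.* Put $z=z_n$ and $c=c_n$. Then $V'=V\circ D$, where $D(u+u'z)=u+u'r$ for $u,u'\in A_{n-1}$. Since $D$ is $A_{n-1}$-linear, (M) holds for $y<n$. For $y=n$ and $y=n+1$ we have

$$
D\delta_n=r-c,\qquad z\delta_n=0,\qquad D\delta_{n+1}=q(r-c),\qquad D(z\delta_{n+1})=r(r-c).
$$

The form $r-c$ is the last of the forms $\delta_y$ in $A_{n-1}$, so (M) follows. For (H), let $m_0\in A_{n-1}$ be a reduced monomial of the appropriate degree, and let $v=w+\alpha z$ with $w\in A_{n-1}^1$. Then

$$
Q'_{m_0}(v)=Q_{m_0}(w+\alpha r)-\alpha^2V\bigl(m_0r(r-c)\bigr)\le Q_{m_0}(w+\alpha r),
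$$

$$
Q'_{m_0z}(v)=Q_{m_0r}(w+\alpha c).
$$

Both forms are hyperbolic.

*Left deletion.* Consider the substitution $z_1\mapsto\ell$, $z_x\mapsto z_{x-1}$ for $x\ge2$. It sends $\delta_1$ to $0$ and $\delta_y$ to $\delta_{y-1}$ for $y\ge2$. It therefore defines an algebra homomorphism $A_n\to A_{n-1}$, which sends reduced monomials to reduced monomials. The functional $V'$ is the composition of $V$ with this homomorphism, so it inherits (M) and (H).

*Left insertion.* Label the new site $0$. Let $\widetilde A$ be the algebra on the sites $0,\dots,n$, with forms $\tilde c_y$ and $\tilde\delta_y$; in particular $\tilde\delta_0=z_0-\ell$. Let $\iota:A_n\to\widetilde A$ be the linear map that sends each reduced monomial to the monomial of the same name. Then $V'(u)=V(\lambda\,\iota(u))$, where $\lambda=\rho z_0+(1-\rho)\ell$.

The map $\iota$ is not multiplicative, because site $0$ is an extra vacancy. Comparing (2.2) in the two algebras, we get for reduced $m$

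$$
\iota(mc_y)=m(\tilde c_y-\kappa_y\tilde\delta_0),\qquad\kappa_y=(1-q)q^s\ge0,\tag{5.1}
$$

with $s$ as in Lemma 2.1.

If $z_y$ occurs in $m$, then $m\delta_y=0$. Otherwise (5.1) gives $\iota(m\delta_y)=m(\tilde\delta_y+\kappa_y\tilde\delta_0)$. This proves (M).

For (H), take $v\in E_m$ and let $v_y$ be its coefficient at $z_y$. The only terms of $mv^2$ that are not reduced are the terms $v_y^2\,mz_y^2=v_y^2\,(mz_y)c_y$. Applying (5.1) to $mz_y$ and using (M) for $V$, we get

$$
Q'_m(v)=Q_{\lambda m}(v)-\sum_y\kappa_yv_y^2\,V(\lambda mz_y\tilde\delta_0)\le Q_{\lambda m}(v).
$$

Proposition 3.3 completes the proof. ∎

**Proposition 5.2.** *Let $V$ be $q$-Lorentzian and let $f$ be positive and log-concave. Define $V'$ on reduced monomials $m=\ell^ir^jz_S$ in one of two ways:*

*(i) $V'(m)=f(j)V(m)$, with $f$ nondecreasing;*

*(ii) $V'(m)=f(i)V(m)$, with $f$ nonincreasing.*

*Then $V'$ is $q$-Lorentzian.*

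*Proof.* Property (P) is clear. Let $m=\ell^ir^jz_S$ have degree $d-1$ when we check (M), and degree $d-2$ when we check (H).

(i) Put $f_t=f(j+t)$. The variable $r$ does not occur in the relations (2.1). Hence $V'(m\delta_y)=f_0V(m\delta_y)$ for $y\le n$, and

$$
V'(m\delta_{n+1})=f_0V(m\delta_{n+1})+(f_1-f_0)V(mr).
$$

This gives (M). Now write $v=w+\alpha r$ with $w$ free of $r$. Since $f_0f_2\le f_1^2$,

$$
Q'_m(v)=f_0V(mw^2)+2\alpha f_1V(mwr)+\alpha^2f_2V(mr^2)\le f_0\,Q_m\Bigl(w+\alpha\frac{f_1}{f_0}r\Bigr).
$$

This gives (H).

(ii) Put $f_t=f(i+t)$. By (2.2), for $m$ of degree $d-1$,

$$
V'(mc_y)=f_0V(mc_y)-(f_0-f_1)q^sV(m\ell)\le f_0V(mc_y).\tag{5.2}
$$

If $z_y$ occurs in $m$, then $m\delta_y=0$. Otherwise (5.2) gives $V'(m\delta_y)\ge f_0V(m\delta_y)$. This proves (M).

Now let $m$ have degree $d-2$. For $y\notin S$, applying (5.2) to $mz_y$ gives $V'(mz_y^2)\le f_0V(mz_y^2)$. Hence, for $v=w+\alpha\ell\in E_m$ with $w$ free of $\ell$,

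$$
Q'_m(v)\le f_0V(mw^2)+2\alpha f_1V(mw\ell)+\alpha^2f_2V(m\ell^2)\le f_0\,Q_m\Bigl(w+\alpha\frac{f_1}{f_0}\ell\Bigr).
$$

This proves (H). ∎

We can now state the invariance theorem behind all our results.

**Theorem 5.3.** *Consider a circuit that starts with $n$ sites and $d\ge2$ tokens, with heights given by (1.1). Let $f_1,\dots,f_L$ be positive, nondecreasing and log-concave. Then the functional*

$$
V(\ell^ir^jz_S)=\mathbb E_{(i,S,j)}\prod_{s=1}^Lf_s(H_s)
$$

*on $A_n^d$ is $q$-Lorentzian.*

*Proof.* We go through the circuit backwards. At each step we consider the expected product of the factors still to come, as a function of the current token state.

After the last step this function equals 1 on every reduced monomial. It is the restriction of the homomorphism that sends all generators to 1. That homomorphism sends every $\delta_y$ to 0, and each $Q_m$ has rank one. So the functional is $q$-Lorentzian.

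Passing back through a gate preserves the property by Proposition 4.2. Passing back through an insertion or a deletion preserves it by Proposition 5.1. By (1.2), a reading multiplies the functional by $f_s(j-\nu)$ or by $f_s(d-\nu-i)$, where $d$ and $\nu$ have their current, deterministic values. These are the two cases of Proposition 5.2. ∎

*Proof of Theorem 1.1.* By Comment 3 we may assume that all $f_s$ are positive. Apply Theorem 5.3 with $n=0$, $d=2$ and the functions $f_s(\,\cdot-k-1)$. By (1.1), starting from $(2-j,\varnothing,j)$ adds $j$ to every reading. Hence

$$
V(\ell^2)=F(k+1),\qquad V(\ell r)=F(k),\qquad V(r^2)=F(k-1).
$$

The form $Q_1$ is hyperbolic and $Q_1(\ell)>0$. Therefore $F(k)^2\ge F(k-1)F(k+1)$. ∎

## 6. The six-vertex model and ASEP

*Proof of Theorem A.* Consider a down-right path of faces from $(0,N_1)$ to $(M_L,0)$. It is a row in the sense of §1, whose sites are the edges that it crosses.

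The path that runs along the axes through $(0,0)$ crosses the incoming edges. We produce it from the row of length 0 by $N_1$ left insertions and $M_L$ right insertions.

Moving the path across the vertex $(M,N)$ replaces the left and bottom edges of that vertex by its top and right edges, in this order. A lattice path that goes straight horizontally moves one site to the right, and one that goes straight vertically moves one site to the left. So this move is a gate with parameter $p_{M,N}$.

After finitely many such moves, the row passes through all the faces $(M_s,N_s)$. We read them as in Comment 2 and apply Theorem 1.1 with $f_s=\mathbf 1_{[g_s,\infty)}$. ∎

*Proof of Theorem B.* Log-concavity is preserved under pointwise limits, so it suffices to approximate the process by circuits.

First take a finite segment and $q>0$. We build the initial state by insertions, starting from the face $y_*$. We then divide $[0,t]$ into steps of small length $\varepsilon$. In the step starting at time $s$, we apply a gate with parameter $\varepsilon\omega_y(s)$ at each interior bond $y$.

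To simulate a reservoir, we insert a site with parameter $\rho$, apply a gate with parameter $p$ between this site and its neighbor, and delete the site again.

* At the left end, a vacancy is filled with probability $\rho p$, and a particle is removed with probability $(1-\rho)qp$.
* At the right end, these probabilities are $\rho qp$ and $(1-\rho)p$.

For small $\varepsilon$ we can choose $\rho,p\in[0,1]$ so that the two probabilities equal $\varepsilon$ times any prescribed pair of rates. The outermost height changes by the net rightward flow, as required.

The one-step transition operator on height functions is $I+\varepsilon\mathcal L_s+O(\varepsilon^2)$, where $\mathcal L_s$ is the bounded generator of ASEP. Hence the final heights converge in law to $h_t$ as $\varepsilon\to0$, and Theorem 1.1 gives the claim. The case $q=0$ follows by letting $q\to0$.

On an infinite lattice, use the graphical construction. The rates are bounded, so almost surely there are bonds arbitrarily far out in each infinite direction at which no clock rings before time $t$. Hence the heights $h_t(y_s)$ agree with those of the process restricted to a large enough segment. ∎

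**Example 6.1.** Take $q=0$ and a segment of eight sites with unit rates and no reservoirs. Let the first six sites be occupied independently with probability $\frac12$, and let the last two be empty. As $t\to\infty$, the current $J$ between sites 6 and 7 converges to the minimum of 2 and the number of particles. Its limiting probabilities at $0,1,2$ are $\frac1{64}(1,6,57)$.

The mass function is not log-concave, since $6^2<1\cdot57$. Neither is $\mathbb P(J\le k)$, since $7^2<1\cdot64$. Both strict inequalities persist for a large finite $t$, and then for small $q>0$.

## 7. Lorentzian polynomials and local limits

We use the following facts from [BH].

* A homogeneous polynomial of degree $d\ge2$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and all its partial derivatives of order $d-2$ are hyperbolic quadratic forms (Theorem 2.25 there). The set of all $d$-element subsets of $\{1,\dots,n\}$ is M-convex. In degree $d\le1$, nonnegativity of the coefficients is the only condition.
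* Lorentzian polynomials form a closed set. They are preserved when nonnegative linear forms are substituted for the variables (Theorem 2.10 there).
* If $\sum_ka_ku^kv^{d-k}$ is Lorentzian, then $(a_k)$ is *ultra log-concave*: the sequence $b_k=a_k/\binom dk$ has no internal zeros and satisfies $b_k^2\ge b_{k-1}b_{k+1}$ (Example 2.26 there).

*Proof of Theorem C.* We may assume $d\ge2$. By the approximation in §6, it suffices to treat a finite sequence of gates. After the gates, read all faces of the final row, with positive, nondecreasing, log-concave weights $f_y$. Let $V$ be the functional of Theorem 5.3, and put

$$
P(w)=\sum_{|S|=d}V(z_S)\prod_{x\in S}w_x.
$$

The support of $P$ consists of all $d$-element subsets. A derivative of order $d-2$ vanishes unless it is taken in distinct variables, say those indexed by a set $U$. In that case

$$
2\,\partial^UP(w)=Q_{z_U}\Bigl(\sum_{x\notin U}w_xz_x\Bigr)-\sum_{x\notin U}w_x^2\,V(z_Uz_x^2).
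$$

The subtracted sum is nonnegative, so this form is hyperbolic. Thus $P$ is Lorentzian.

Finally, let $f_y$ tend to the indicator of $\bigl[\,|T\cap(y,n]|,\infty\bigr)$, as in Comment 3 of §1. Then $V(z_S)$ tends to the probability that the final configuration is $\succeq T$. ∎

*Proof of Corollary 1.* Let $T$ be the set of the $d$ rightmost sites. If $q=0$, nothing moves, so assume $q>0$. The generators are reversible with respect to the weights $\prod_{x\in S}q^{-x}$. Hence

$$
\mathbb P(\eta_t=S\mid\eta_0=T)=\prod_{x\in T}q^{x}\prod_{x\in S}q^{-x}\cdot\mathbb P^*(\eta_t=T\mid\eta_0=S),
$$

where $\mathbb P^*$ refers to the time-reversed rates $\omega_y(t-s)$. For this $T$, the events $\eta_t=T$ and $\eta_t\succeq T$ coincide. So the first claim follows from Theorem C by rescaling the variables. For the second claim, substitute $u$ for the variables in the given set of sites and $v$ for the others. ∎

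*Proof of Corollary 2.* Put $G_N(k)=\mathbb P(X_N\ge k)$ and $G(s)=\mathbb P(X\ge s)$. The function $G$ is continuous, so $I=\{G>0\}$ is an open interval, unbounded below.

Let $U_N$ be the linear interpolation of the values $-\log G_N(k)$ at the points $(k-\mu_N)/\tau_N$. On each compact subinterval of $I$, the functions $U_N$ are eventually finite and converge to $U=-\log G$. They are convex, by Theorems A and B. Hence $U$ is convex on $I$, and $G$ is locally Lipschitz there. Since $G$ tends to 1 and to 0 at the two ends of $I$, the function $\varphi=-G'\,\mathbf 1_I$ is a density of $X$.

Let $s\in I$ be a point where $G$ is differentiable. Put $k_N=\lfloor\mu_N+\tau_Ns\rfloor$, and let $\theta_N$ be the slope of $U_N$ between the points corresponding to $k_N$ and $k_N+1$. For fixed small $\varepsilon>0$ and large $N$, convexity places $\theta_N$ between the difference quotients of $U_N$ on $[s-\varepsilon,s]$ and on $[s,s+\varepsilon]$. Therefore $\theta_N\to U'(s)$, and

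$$
\tau_N\,\mathbb P(X_N=k_N)=\tau_N\,G_N(k_N)\bigl(1-e^{-\theta_N/\tau_N}\bigr)\longrightarrow G(s)U'(s)=\varphi(s).
$$

This holds for almost every $s\in I$. The left-hand side is a probability density in $s$, and $\int_I\varphi=1$. Scheffé's lemma now gives convergence in $L^1(\mathbb R)$. ∎
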